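\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\PMG}{\mathrm{PMG}}
\newcommand{\Lap}{\mathrm{Laplace}}
\newcommand{\one}{\mathbf{1}}

\title{A Simpler Analysis of the Differentially Private\\ Misra-Gries Sketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the release of a Misra-Gries sketch under $(\eps,\delta)$-differential
privacy. Lebeda and T\v{e}tek [PODS 2023] showed that this can be done with noise
and a threshold that do not depend on the size of the sketch. Their proof follows
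the sketches of two neighboring streams element by element through six joint
states. We give a short proof of the same theorem, for the same mechanism, that
tracks no joint states. The sketch obeys a recursion: erase the first occurrences
of the first $k+1$ distinct elements and start again. This erasure takes
neighboring streams to neighboring streams, so it is enough to compare sketches
at the bottom of the recursion, where they are exact histograms.
\end{abstract}

\section{Introduction}

The Misra-Gries (MG) sketch~\cite{MG} uses $k$ counters to estimate all frequencies
in a stream of length $n$ to within $n/(k+1)$. It is awkward to release privately,
because one stream element can change all $k$ counters and can also change which
keys are stored. Chan, Li, Shi, and Xu~\cite{CLSX} dealt with this by adding noise
of scale $k/\eps$.

Lebeda and T\v{e}tek~\cite{LT} removed the factor $k$. Their mechanism gives every
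counter a Laplace sample of its own and a second sample shared by all counters,
both of scale $1/\eps$. It then discards the counters below $1+2\ln(3/\delta)/\eps$.
Their main result is the following.

\begin{theorem}[\cite{LT}; short form of Theorem~\ref{thm:main}]
The mechanism satisfies $(\eps,\delta)$-differential privacy and needs $2k$ words
of memory. With probability at least $1-\beta$, all its estimates are within
$n/(k+1)+1+O(\log(k/(\beta\delta))/\eps)$ of the true frequencies.
\end{theorem}

The difficulty lies in a lemma about neighboring streams~\cite[Lemma~8]{LT}: their
sketches differ by $1$ either in one counter or in all counters, and they share at
least $k-2$ keys. The bound on the keys is what keeps $k$ out of the threshold. The
lemma is proved in~\cite{LT} by listing six states for the pair of sketches and
checking, in each state, up to nine combinations of update rules, with subcases for
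the keys that get evicted.

We derive the lemma from two observations, each of which concerns a simpler object
than a pair of running sketches. The first is a recursion satisfied by a single
sketch (Lemma~\ref{lem:recursion}). The second is a fact about sequences that does
not involve the algorithm at all (Lemma~\ref{lem:deletion}). We also replace the
four statements used in~\cite{LT} to get from the lemma to privacy by one short
argument. The mechanism and its parameters are unchanged, and we use no outside
results. As a by-product, the bound on the mean squared error improves by a
factor of $3$. We do not revisit the further results of~\cite{LT} on pure
differential privacy, merging, and user-level privacy.

\section{Technical overview}

\paragraph{Misra-Gries sketch.}
The sketch counts exactly until the $(k+1)$-st distinct element arrives. It then
ignores that element and decrements its $k$ counters. In effect it has erased the
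first occurrences of the first $k+1$ distinct elements. We may therefore erase
these entries ourselves and rerun the sketch on what remains. For example, with
$k=2$,
\[
(\underline{1},1,\underline{2},1,\underline{3},2,1)\ \longmapsto\ (1,1,2,1),
\]
and the final counters are $c_1=3$ and $c_2=1$. The only trace of the erased
entries is that the rerun starts with the first $k$ distinct elements as its keys.

\paragraph{Main contribution.}
Deleting one entry of a stream cannot stop any \emph{other} entry from being erased,
since it can only shrink the set of elements in front of that entry. As both
streams lose $k+1$ entries, the remainders again differ by a single deletion. We
repeat until the shorter stream has at most $k$ distinct elements. If the same is
true of the longer stream, the sketches are two exact histograms and differ in one
counter. If not, the longer stream goes through one more erasure, and all counters
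differ by one.

The keys are also read off at this point. One differing key can come from the
deleted entry and one from the key sets of the last restart. Nothing accumulates,
because each restart forgets the previous keys.

\section{Preliminaries}

\paragraph{Setup of this paper.}
The universe is $\U=[d]$, and a stream $S$ is a finite sequence over $\U$. We write
$f_S(x)$ for the number of occurrences of $x$ in $S$, and $D(S)$ for the set of
elements that occur. Fix an integer $k\ge1$. A \emph{sketch} $(T,c)$ consists of a
set $T\subseteq[d+k]$ of exactly $k$ keys and a vector $c$ of nonnegative counters,
with $c_x=0$ for $x\notin T$. Keys larger than $d$ are dummies. The indicator vector
of a set $A$ is $\one_A$, and $e_y=\one_{\{y\}}$.

\paragraph{Differential privacy.}
Two streams are \emph{neighboring} if deleting one entry from one of them gives the
other. Throughout, $\eps>0$ and $0<\delta<1$.

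\begin{definition}[\cite{DMNS,DR}]
A mechanism $\mathcal M$ is $(\eps,\delta)$-differentially private if
$\Pr[\mathcal M(S)\in Z]\le e^\eps\Pr[\mathcal M(S')\in Z]+\delta$ whenever $S,S'$
are neighboring and $Z$ is measurable.
\end{definition}

The distribution $\Lap(1/\eps)$ has density $\frac{\eps}{2}e^{-\eps|t|}$. It is
symmetric, has variance $2/\eps^2$, and puts mass $\frac12e^{-\eps t}$ on
$[t,\infty)$ for $t\ge0$. Translating it by $\pm1$ changes the density at any point
by a factor of at most $e^\eps$.

\section{Related work}

Chan et al.~\cite{CLSX} bounded the $\ell_1$-sensitivity of the MG sketch by
induction along the stream. Lebeda and T\v{e}tek~\cite{LT} refined that induction
to control the keys. They also give a short induction for a user-level variant of
the sketch, but it only compares counters and does not bound the number of
differing keys by a constant. More recently, Holland~\cite{Holland} quoted their
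lemma and proved an analogue for SpaceSaving, again by enumerating joint states and
transitions. We know of no earlier proof of the lemma that avoids such an
enumeration.

Several of our ingredients are old. Misra and Gries~\cite{MG} already explain their
algorithm as repeatedly removing groups of distinct elements from a multiset, and
this view gives the usual error bound (see also~\cite{BKMT}). What we add is to
specify which \emph{entries} are removed, so that the recursion reproduces the keys
as well as the counters and can be compared across streams.
Lemma~\ref{lem:deletion} is an instance of the familiar fact that deleting one
element of a matroid changes the greedy basis by at most one exchange. Hiding keys
behind a threshold goes back to Korolova et al.~\cite{KKMN}, and the translation
argument for Laplace noise to Dwork et al.~\cite{DMNS}. Both algorithms below are
from~\cite{LT}, as are the union bounds on the noise and the idea of passing through
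an intermediate sketch in the privacy proof.

\section{Differentially Private Misra-Gries Sketch}

Algorithm~\ref{alg:MG} is the variant of the sketch used in~\cite{LT}, in which a key
with counter $0$ stays until its place is needed. For the sake of the induction we
let the initial key set $F$ be arbitrary. The actual sketch starts from the dummies
$F_0=\{d+1,\dots,d+k\}$.

\begin{algorithm}[ht]
\caption{Misra-Gries with initial keys $F$, written $\MG_F(S)$}\label{alg:MG}
$T\gets F$ and $c\gets0$\;
\ForEach{entry $x$ of $S$, in order}{
  \lIf{$x\in T$}{increment $c_x$}
  \lElseIf{all $k$ counters are positive}{decrement all of them}
  \lElse{evict the smallest key with counter $0$, and store $x$ with $c_x=1$}
}
\Return{$(T,c)$}
\end{algorithm}

Call a stream \emph{narrow} if it has at most $k$ distinct elements, and \emph{wide}
otherwise. For a wide stream $S$, define
\begin{itemize}
\item the \emph{head} $H(S)$ as the set of the first $k$ distinct elements of $S$;
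\item the \emph{remainder} $R(S)$ as the stream left after erasing the first
occurrence of each of the first $k+1$ distinct elements of $S$.
\end{itemize}

\begin{lemma}[Recursion]\label{lem:recursion}
Let $(T,c)=\MG_F(S)$.
\begin{enumerate}
\item[(a)] If $S$ is narrow, then $c=f_S$ and $T=D(S)\cup\{z\in F: z>\theta\}$ for
some $\theta$.
\item[(b)] If $S$ is wide, then $(T,c)=\MG_{H(S)}(R(S))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A decrement requires $k$ keys that have occurred in the stream and a further
distinct element, so there is none. Hence every element that arrives is stored from
then on with its exact count. Let $\theta$ be the largest key ever evicted, or $0$
if there is none. Keys of $F$ above $\theta$ are never evicted and so lie in $T$.
Conversely, a key $z\in T\setminus D(S)$ has been stored with counter $0$ from the
start. Thus $z\in F$, and every evicted key was smaller than $z$.

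(b) Write $S=P\,x\,Q$, where $x$ is the first occurrence of the $(k+1)$-st distinct
element, and let $H=H(S)=D(P)$. By (a), the sketch after $P$ is $(H,f_P)$. The entry
$x$ then causes a decrement, which gives $(H,f_P-\one_H)$. On the other hand,
$R(S)=P^-Q$, where $P^-$ is $P$ without its first occurrences. Started from the keys
$H$, the algorithm only increments while reading $P^-$, so it too reaches
$(H,f_P-\one_H)$. Both runs then read $Q$.
\end{proof}

The classical error bound follows at once.

\begin{corollary}\label{cor:error}
If $(T,c)=\MG_F(S)$, then $f_S(x)-|S|/(k+1)\le c_x\le f_S(x)$ for all $x\in\U$.
\end{corollary}

\begin{proof}
Take remainders until the stream is narrow. By Lemma~\ref{lem:recursion}, $c$ is the
histogram of what is left. Each round erases $k+1$ entries, at most one of which
equals $x$.
\end{proof}

We now turn to neighboring streams.

\begin{lemma}[Deletion]\label{lem:deletion}
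Let $S$ and $S'$ be wide, with $S'$ obtained by deleting one entry of $S$. Then
$|H(S)\setminus H(S')|\le1$, and $R(S')$ is obtained by deleting one entry of $R(S)$.
\end{lemma}

\begin{proof}
Identify the entries of $S'$ with the corresponding entries of $S$. Call an entry
\emph{$r$-early} if it is preceded by fewer than $r$ distinct elements, none of them
equal to it. Apart from the deleted entry, every $r$-early entry of $S$ is $r$-early
in $S'$, because the set of elements preceding it can only shrink.

The head consists of the values of the $k$-early entries, which proves the first
claim. The remainder consists of the entries that are not $(k+1)$-early, so $R(S')$
is a subsequence of $R(S)$. It is shorter by exactly one, since each stream loses
$k+1$ entries.
\end{proof}

For $F=F'=F_0$, the next lemma is the structural lemma of~\cite{LT}.

\begin{lemma}[Sensitivity]\label{lem:sensitivity}
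Let $S'$ be obtained by deleting one entry of $S$, and let $F,F'$ be sets of $k$ keys
with $|F\setminus F'|\le1$. Put $(T,c)=\MG_F(S)$ and $(T',c')=\MG_{F'}(S')$. Then
$|T\setminus T'|=|T'\setminus T|\le2$, and either
\[
\text{(1)}\quad c=c'+e_y\ \text{ for some }y\in T,
\qquad\text{or}\qquad
\text{(2)}\quad c'=c+\one_{T'}.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$. If both streams are wide, we replace $S,S',F,F'$ by
$R(S),R(S'),H(S),H(S')$. This preserves the two sketches by
Lemma~\ref{lem:recursion}(b) and the hypotheses by Lemma~\ref{lem:deletion}, and it
shortens $S$. So assume that $S'$ is narrow, and let $y$ be the value of the deleted
entry. As $|T|=|T'|$, it suffices to bound either one of $|T\setminus T'|$ and
$|T'\setminus T|$.

\emph{$S$ is narrow.} Lemma~\ref{lem:recursion}(a) gives $c=f_S=f_{S'}+e_y=c'+e_y$,
which is (1). It also gives
\[
T=D(S)\cup\{z\in F:z>\theta\},\qquad T'=D(S')\cup\{z\in F':z>\theta'\}.
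\]
If $\theta\ge\theta'$, then $T\setminus T'\subseteq\{y\}\cup(F\setminus F')$. If
$\theta<\theta'$, then $T'\setminus T\subseteq F'\setminus F$. Either set has at most
two elements.

\emph{$S$ is wide.} Then $S'$ has exactly $k$ distinct elements and $y$ is not one of
them. So $(T',c')=(D(S'),f_{S'})$ by Lemma~\ref{lem:recursion}(a). The remainder $R(S)$
is formed by erasing one copy of each element of $D(S)=T'\cup\{y\}$, so it is narrow,
with histogram $c'-\one_{T'}$. By Lemma~\ref{lem:recursion}(b) and then (a), this
histogram is $c$, which is (2), and
$T\subseteq H(S)\cup D(R(S))\subseteq T'\cup\{y\}$.
\end{proof}

The constant $2$ is attained: for $k=2$, the streams $(2,1,3,4)$ and $(1,3,4)$ end
with the keys $\{2,4\}$ and $\{1,3\}$.

Algorithm~\ref{alg:PMG} is the private mechanism. Its output is an unordered set of
pairs $(x,\hat f(x))$, and $\hat f(x)=0$ for every $x$ that is not output.

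\begin{algorithm}[ht]
\caption{Private Misra-Gries~\cite{LT}, written $\PMG(k,S)$}\label{alg:PMG}
$(T,c)\gets\MG_{F_0}(S)$ and $\tau\gets1+2\ln(3/\delta)/\eps$\;
draw $\eta$ and $(\xi_x)_{x\in T}$ independently from $\Lap(1/\eps)$\;
\Return{the pairs $(x,\;c_x+\eta+\xi_x)$ with $x\in T\cap\U$ and
$c_x+\eta+\xi_x\ge\tau$}
\end{algorithm}

\begin{lemma}\label{lem:privacy}
$\PMG(k,\cdot)$ is $(\eps,\delta)$-differentially private.
\end{lemma}

\begin{proof}
Let $S'$ be obtained by deleting one entry of $S$, and apply
Lemma~\ref{lem:sensitivity} with $F=F'=F_0$. Put $V=T\cup T'$ and
$W=V\setminus(T\cap T')$, so that $|W|\le4$. Define $a,a'\in\mathbb R^V$ by
\[
a=c|_V,\qquad
a'=\begin{cases}a-e_y&\text{in case (1)},\\ a+\one_V&\text{in case (2)}.\end{cases}
\]
Then $a$ agrees with $c$ on $T$, and $a'$ agrees with $c'$ on $T'$. Moreover
$a_x,a'_x\le1$ for all $x\in W$. Indeed, in case (1) these two numbers are $c_x$ and
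$c'_x$, one of which is $0$. In case (2), $c$ vanishes outside $T\cap T'$, so they
are $0$ and $1$.

Draw $\eta$ and $\xi=(\xi_x)_{x\in V}$ independently from $\Lap(1/\eps)$, and set
\[
Y=a+\eta\one_V+\xi,\qquad Y'=a'+\eta\one_V+\xi.
\]
For $A\subseteq V$ let $\phi_A(v)=\{(x,v_x):x\in A\cap\U,\ v_x\ge\tau\}$. The outputs
on $S$ and $S'$ are distributed as $\phi_T(Y)$ and $\phi_{T'}(Y')$. We make two
observations.

First, $Y$ turns into $Y'$ when a single noise variable is translated by $\pm1$,
namely $\xi_y$ in case (1) and $\eta$ in case (2). This changes the joint density of
the noise by a factor of at most $e^\eps$. Hence
$\Pr[Y\in B]\le e^\eps\Pr[Y'\in B]$ for all measurable $B$.

Second, $\phi_T(Y)=\phi_{T'}(Y)$ unless $Y_x\ge\tau$ for some $x\in W$. Since
$a_x\le1$, this requires one of the at most five variables $\eta,(\xi_x)_{x\in W}$ to
be at least $\ln(3/\delta)/\eps$. That has probability at most $5\cdot\delta/6$.

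For every measurable $Z$ we conclude that
\[
\Pr[\phi_T(Y)\in Z]\le\Pr[\phi_{T'}(Y)\in Z]+\delta
\le e^\eps\Pr[\phi_{T'}(Y')\in Z]+\delta .
\]
Both observations remain true with $(T,a,Y)$ and $(T',a',Y')$ exchanged, which gives
the inequality in the other direction.
\end{proof}

We can now prove the main theorem of Lebeda and T\v{e}tek~\cite[Theorem~14]{LT}. Their
statement has an additional factor of $3$ in the last bound.

\begin{theorem}\label{thm:main}
$\PMG(k,\cdot)$ is $(\eps,\delta)$-differentially private and uses $2k$ words of
memory. Let $S$ be a stream of length $n$ with frequencies $f=f_S$. The mechanism
outputs exactly the elements with $\hat f(x)>0$, there are at most $k$ of them, and
$\hat f(x)=0$ whenever $f(x)=0$. For any $\beta\in(0,1)$, with probability at least
$1-\beta$, all $x\in\U$ satisfy
\[
-\frac{2\ln\frac{k+1}{\beta}}{\eps}-1-\frac{2\ln(3/\delta)}{\eps}-\frac{n}{k+1}
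\ \le\ \hat f(x)-f(x)\ \le\ \frac{2\ln\frac{k+1}{\beta}}{\eps}.
\]
For each fixed $x\in\U$,
\[
\E\big[(\hat f(x)-f(x))^2\big]\le
\Big(1+\frac{2+2\ln(3/\delta)}{\eps}+\frac{n}{k+1}\Big)^2 .
\]
\end{theorem}

\begin{proof}
Privacy is Lemma~\ref{lem:privacy}. The stored data are $k$ keys and $k$ counters,
and the noise can be added in place. (As in~\cite{LT}, a constant number of working
registers is not counted.) Every element that is output has an estimate of at least
$\tau>0$ and lies in $T\cap\U$. This set has size at most $k$ and contains only
elements of the stream.

Let $N_x=\eta+\xi_x$ for $x\in T$, and $N_x=0$ otherwise. If $x\in\U$ is output, then
$\hat f(x)-c_x=N_x$. If it is not, then $\hat f(x)-c_x=-c_x$ and $0\le c_x<\tau-N_x$.
In both cases $-|N_x|-\tau\le\hat f(x)-c_x\le|N_x|$, so Corollary~\ref{cor:error} gives
\begin{equation}\label{eq:pointwise}
-|N_x|-\tau-\frac{n}{k+1}\ \le\ \hat f(x)-f(x)\ \le\ |N_x|.
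\end{equation}
Each of the $k+1$ Laplace samples exceeds $\ln((k+1)/\beta)/\eps$ in absolute value
with probability $\beta/(k+1)$. By a union bound, with probability at least $1-\beta$
we have $|N_x|\le2\ln((k+1)/\beta)/\eps$ for all $x$, and \eqref{eq:pointwise} gives
the first bound. Finally $\E[N_x^2]\le4/\eps^2$, so \eqref{eq:pointwise} and the
triangle inequality in $L^2$ give
\[
\E\big[(\hat f(x)-f(x))^2\big]^{1/2}\le\frac2\eps+\tau+\frac{n}{k+1}. \qedhere
\]
\end{proof}

\section{Open Problem}

Lemma~\ref{lem:recursion} uses the fact that keys are evicted in an order fixed in
advance. Holland's private SpaceSaving algorithm~\cite{Holland} instead breaks ties
by recency. Can the enumeration of states in its analysis also be replaced by a
recursion on the stream?

\end{document}
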